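\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\begin{document}
\title{Restoration of isotropy in lossy and lossless networks\\ on $n$-simplex fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decimation map for complex admittances on the $n$-simplex lattice is
written in closed form for every $n$, and its global dynamics is studied.
A passive network with at least one lossy link becomes isotropic at all
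but finitely many frequencies. Among lossless networks the basin of the
isotropic point is open and dense; for $n=3$, every lossless network
becomes isotropic at almost every frequency. The approach to isotropy is
given exactly by a convergent power series. This yields the amplitude of
the crossover of the secondary anisotropy exponent, and a necessary and
sufficient condition for it to occur.
\end{abstract}

\section{Introduction}

Dhar's $n$-simplex lattice \cite{Dhar} is the Sierpi\'nski gasket in
$n-1$ dimensions. Resistor networks on it were proposed as a model of the
percolation backbone \cite{Gefen}, and they lose their microscopic
anisotropy at large scales \cite{VK,BHHW}. Each doubling of the size
reduces a small anisotropy by the factor $\lambda=(n+1)/(n+2)$
\cite{VK,Jaf}. For \emph{positive} conductances the convergence is known
to be global: see \cite{Jaf} for the $n$-simplex, and \cite{Peirone} for
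finitely ramified fractals that have a self-similar energy.

For \emph{complex} admittances and general $n$, the closest work is that
of Burioni, Cassi and Neri \cite{BCN}, which follows their study of the
case $n=3$ \cite{BCN04}. They linearized the decimation map at the
isotropic point and found three eigenvalues, in the ratios
$1:\lambda:\mu$ with $\mu=3/(n+2)$. They also argued, without computing
it, that a second-order term makes the exponent associated with $\mu$
cross over to another value. Their analysis is local, and it leaves open
which networks ever come near the isotropic point.

This question is hardest for circuits of capacitors and inductors. Their
Laplacians are, up to a factor $i$, real and indefinite, so the
monotonicity arguments used for resistors do not apply. The resonances
of such circuits are tied to Julia sets \cite{Clerc}, and some lossless
fractal circuits absorb power over a whole band of frequencies, as
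Feynman's ladder does \cite{Chen}. Sabot \cite{Sabot} developed the
general theory of decimation as a rational map on complex symmetric
matrices, with a view to spectral problems.

We prove the following results.
\begin{enumerate}
\item Every cell whose admittances lie in an open half-plane becomes
isotropic. Its impedance matrix after $g$ steps is, for large $g$ and up
to a scale factor, a convergent power series in $\lambda^g$ and $\mu^g$
(Theorem~\ref{th:global}). The result of \cite{BCN} is the linear term.
\item One lossy link in the cell is enough for the same conclusion, at
all but finitely many frequencies (Theorem~\ref{th:lossy}).
\item The secondary anisotropy decays as $\lambda^{2g}$, decays as
$\mu^g$, or vanishes. We give the criterion and the amplitudes
(Theorem~\ref{th:cross}).
\item For every $n$, an open dense set of lossless cells becomes
isotropic, and for almost all element values the exceptional frequencies
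are nowhere dense. For $n=3$ they have measure zero for every lossless
network (Theorem~\ref{th:lossless}).
\end{enumerate}
The proofs start from the observation that one decimation step is a
Lyapunov matrix equation. The mechanism behind the last result is that
pointwise products of resonant modes are resonant at the next generation.

Section~\ref{s:setting} fixes the notation. Section~\ref{s:dec} contains
the closed form and the convergence theorems. Section~\ref{s:cross} deals
with the crossover, and section~\ref{s:lossless} with lossless networks.
Section~\ref{s:concl} sums up and says what remains open.

\section{The impedance matrix of a cell. Passive networks. The problem}
\label{s:setting}

Let $n\ge3$. Generation $0$ is the complete graph $K_n$, with admittance
$\sigma_{ij}$ on the link $\alpha=(i,j)$. Generation $g+1$ consists of
$n$ copies of generation $g$, with pole $j$ of copy $i$ joined to pole
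$i$ of copy $j$ for $i\ne j$. Its $i$th external pole is pole $i$ of
copy $i$.

Let $H=\{x\in\mathbb C^n:\sum x_i=0\}$, let $\one=(1,\dots,1)\tp$, and
let $P$ be the orthogonal projector onto $H$. The symbol $\circ$ denotes
the entrywise product. Let $\cS$ be the space of complex symmetric
$n\times n$ matrices with zero row sums. It has dimension $d=n(n-1)/2$,
and we use the off-diagonal entries as coordinates. Inverses,
eigenvalues, determinants and definiteness of elements of $\cS$ always
refer to their action on $H$.

The Laplacian $L\in\cS$ of the cell has entries $L_{ij}=-\sigma_{ij}$,
and $Z=L^{-1}$ is its \emph{impedance matrix}. We write $L^{(g)}$ and
$Z^{(g)}$ for the same matrices of generation $g$, seen from the external
poles. A cell is isotropic when $Z$ is a multiple of $P$. Put
\[
\cU=\{Z\in\cS:\ \Re(cZ)>0\text{ for some }c\in\mathbb C\}.
\]
This set is open, connected and invariant under inversion. It contains
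every cell whose admittances lie in an open half-plane bounded by a line
through $0$. A real matrix belongs to $\cU$ exactly when it is definite.

In a \emph{passive network} each link of the cell is either absent or
has a rational admittance $\sigma_\alpha(s)$, real for real $s$, with
$\Re\sigma_\alpha(s)>0$ for $\Re s>0$. This covers all links made of
resistors, inductors and capacitors. We require the links present to form
a connected graph on the $n$ poles, so that $\Re Z(s)>0$ for $\Re s>0$.
The network is \emph{lossless} if all $\sigma_\alpha(i\omega)$ are
imaginary for real $\omega$, and \emph{lossy} otherwise.

We call a real frequency $\omega$ \emph{regular} if $Z^{(g)}(i\omega)$ is
finite and belongs to $\cU$ for some $g$, and \emph{exceptional}
otherwise. The exceptional frequencies form a closed set. We shall show
that isotropy is restored at every regular frequency. The problem is then
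to describe the convergence and to bound the exceptional set.

\section{Decimation: closed form, global convergence and exact expansion}
\label{s:dec}

\subsection{Closed form of the map}

In generation $1$, let $U_{ij}$ be the potential at pole $j$ of copy $i$.
The gluing rule says that the matrix $U$ is symmetric, and its diagonal
gives the external potentials. The current entering copy $i$ at pole $j$
is $(UL)_{ij}$. For external currents $I\in H$, Kirchhoff's laws are
therefore the Lyapunov equation
\begin{equation}\label{lyap}
LU+UL=2D,\qquad D=\diag(I).
\end{equation}
Suppose that $Z$ has eigenvalues $z_a$ and eigenvectors $\phi_a\in H$
with $\phi_a\tp\phi_b=\delta_{ab}$. Add $\phi_0=\one/\sqrt n$, with
$1/z_0=0$. Then, up to a constant potential,
\[
U=\sum_{(a,b)\ne(0,0)}
\frac{2\,I\tp(\phi_a\circ\phi_b)}{1/z_a+1/z_b}\,\phi_a\phi_b\tp .
\]
Taking the diagonal gives $Z^{(1)}=\frac{n+2}{n}T(Z)$, where
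\begin{equation}\label{spectral}
T(Z)=\frac4{n+2}Z+\frac{2n}{n+2}\sum_{a,b=1}^{n-1}
\frac{z_az_b}{z_a+z_b}\,\psi_{ab}\psi_{ab}\tp,
\qquad \psi_{ab}=P(\phi_a\circ\phi_b).
\end{equation}
Hence $Z^{(g)}=\bigl(\frac{n+2}n\bigr)^gT^g(Z)$.

To remove the reference to eigenvectors, define $K:H\to H\otimes H$ by
$KI=\sqrt{n/(n-2)}\,PDP$. This is a real isometry. With the harmonic mean
$\mathfrak h(A,B)=2(A^{-1}+B^{-1})^{-1}$, formula \eqref{spectral} reads
\begin{equation}\label{mean}
T(Z)=\frac4{n+2}Z+\frac{n-2}{n+2}\,
K\tp\,\mathfrak h(Z\otimes P,P\otimes Z)\,K .
\end{equation}
The map $T$ is rational with rational coefficients and homogeneous of
degree one. It commutes with permutations of the poles and fixes $P$. It
is holomorphic wherever the polynomial
\[
\Delta(Z)=\prod_{a<b}(z_a+z_b)
\]
is nonzero. A zero eigenvalue causes no trouble there, because it is
simple and the coefficient with $a=b$ in \eqref{spectral} is $z_a/2$. On
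$\cU$ the eigenvalues lie in an open half-plane, so $\Delta\ne0$.

\subsection{The differential and the isotropic point}

The number $I\tp Z^{(1)}I$ is the stationary value of
$2\tr(DU)-\tr(ULU)$ over symmetric $U$. A variation $Y$ of $Z$ changes
$L$ by $-LYL$, so it changes this number by $\tr(ULYLU)$. Inserting the
solution $U$, we find that the differential $T'_Z$ satisfies
\begin{equation}\label{diff}
\frac{n+2}n\,I\tp T'_Z(Y)I=\frac4n\,I\tp YI+\tr(MYM\tp),\qquad
M=\sum_{a,b\ge1}\frac{2z_a}{z_a+z_b}\,\phi_a\phi_a\tp D\,\phi_b\phi_b\tp .
\end{equation}
At $Z=P$ we have $M=PDP$, and so
\begin{equation}\label{lin}
T'_P(Y)=\frac{3Y+nP\diag(Y_{11},\dots,Y_{nn})P}{n+2}.
\end{equation}
This recovers the three eigenspaces of \cite{BCN}:
\[
\cE_1=\mathbb CP,\qquad \cE_2=\{P\diag(x)P:x\in H\},\qquad
\cE_3=\{B\in\cS:B_{ii}=0\text{ for all }i\},
\]
with eigenvalues $1$, $\lambda=\frac{n+1}{n+2}$ and $\mu=\frac3{n+2}$.
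For $n=3$ the space $\cE_3$ is zero.

\subsection{Global convergence and expansion to all orders}

\begin{theorem}\label{th:global}
There is a power series $\Phi(x,B)=P+P\diag(x)P+B+\dots$ with values in
$\cS$, convergent near the origin of $H\times\cE_3$ and commuting with
permutations, with the following property. For every $Z\in\cU$ there are
$z\ne0$, $x\in H$ and $B\in\cE_3$, holomorphic in $Z$, such that
\begin{equation}\label{exp}
Z^{(g)}=z\Bigl(\frac{n+2}n\Bigr)^g\Phi(\lambda^gx,\mu^gB)
\qquad\text{for all large }g .
\end{equation}
\end{theorem}

\begin{proof}
We first work near $P$. For small traceless $X$ write
$T(P+X)=\rho(X)(P+f(X))$ with $f(X)$ traceless. Then $\rho=1+O(X^2)$, and
$f'(0)=\Lambda$ equals $\lambda$ on $\cE_2$ and $\mu$ on $\cE_3$.

Poincar\'e's theorem \cite[\S25]{Arnold} applies to a holomorphic germ
whose eigenvalues have modulus in $(0,1)$, provided no eigenvalue is a
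product of two or more eigenvalues. It gives a unique holomorphic
conjugacy to the linear part that is tangent to the identity. As
$\mu<\lambda<1$, the only relation to exclude is $\mu=\lambda^k$ with
$k\ge2$. It would give $3(n+2)^{k-1}=(n+1)^k$, which is impossible
because $n+1$ and $n+2$ are coprime. So $f(h(\xi))=h(\Lambda\xi)$ for a
unique $h(\xi)=\xi+O(\xi^2)$, and by uniqueness $h$ commutes with
permutations. For $\xi=P\diag(x)P+B$ set
\[
\Phi(x,B)=\bigl(P+h(\xi)\bigr)\Big/\prod_{k\ge0}\rho\bigl(h(\Lambda^k\xi)\bigr).
\]
The product converges, and
\begin{equation}\label{conj}
T(\Phi(x,B))=\Phi(\lambda x,\mu B).
\end{equation}
Every matrix near a nonzero multiple of $P$ is uniquely of the form
$z\Phi(x,B)$ with $(x,B)$ small. So \eqref{exp} holds for such matrices.

Now let $\Re Z>0$; by homogeneity this is no restriction. For large $c$
the operator norm on $H$ satisfies $\|Z-cP\|<r$ for some $r<c$. We claim
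that $T$ preserves the ball $\|\cdot-cP\|\le r$. The condition
$\|A-c\|\le r$ means $A^*A-c(A+A^*)+c^2-r^2\le0$. Multiplying by
$(A^{-1})^*$ and $A^{-1}$ shows that it is equivalent to
\[
\Bigl\|A^{-1}-\frac c{c^2-r^2}\Bigr\|\le\frac r{c^2-r^2}.
\]
Both conditions are convex. Hence the first is preserved by harmonic
means, as well as by convex combinations and by compression with an
isometry. The claim follows from \eqref{mean}. In particular $T$
preserves the condition $\Re Z>0$.

The iterates $T^g$ are thus uniformly bounded on the open ball, and near
$cP$ they converge to multiples of $P$. By Vitali's theorem and the
identity theorem, they converge locally uniformly on the whole open ball
to multiples of $P$. The limits lie in the closed ball and so are
nonzero. For large $g$ we therefore have $T^gZ=z\Phi(x_g,B_g)$, and we
put $x=\lambda^{-g}x_g$, $B=\mu^{-g}B_g$. By \eqref{conj} these do not
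depend on $g$.
\end{proof}

Starting from a generation that lies in $\cU$, we obtain an expansion
\eqref{exp} at every regular frequency.

\subsection{Networks with a lossy link}

A cell with one resistor among reactive elements need not lie in $\cU$.
The losses, however, spread under decimation.

\begin{theorem}\label{th:lossy}
A lossy passive network has finitely many exceptional frequencies.
\end{theorem}

\begin{proof}
Choose a link $\alpha$ with $\Re\sigma_\alpha(i\omega)\not\equiv0$. This
rational function of $\omega$ is positive with finitely many exceptions.
Let $W_g(s)I$ be the list of voltages across all copies of $\alpha$ in
generation $g$, for external currents $I$. The matrix $W_g(s)$ is
rational in $s$.

We show that $W_g(1)$ is injective for large $g$. At $s=1$ the network
consists of positive resistors, and $Y=-\partial Z/\partial\sigma_\alpha$
is nonzero and positive semidefinite. For real $I$,
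\[
|W_g(1)I|^2=-\frac{\partial}{\partial\sigma_\alpha}I\tp Z^{(g)}I
=\Bigl(\frac{n+2}n\Bigr)^gI\tp Y_gI,\qquad Y_g=(T^g)'_Z(Y).
\]
By \eqref{diff}, $Y_{g+1}\ge\frac4{n+2}Y_g\ge0$, so no $Y_g$ vanishes. By
\eqref{lin}, $T'_P$ sends a nonzero positive semidefinite matrix to one
with positive diagonal, and a second application makes it positive
definite. By compactness, the same holds for any two successive
differentials close to $T'_P$. The differentials along the orbit tend to
$T'_P$ by Theorem~\ref{th:global}. Hence $Y_g>0$ for large $g$.

Fix such a $g$. By rationality, for all but finitely many $\omega$
Kirchhoff's equations are solvable and $W_g(i\omega)$ is injective. The
power balance then gives, for $I\ne0$,
\[
\Re\bigl(I^*Z^{(g)}(i\omega)I\bigr)\ge
\Re\sigma_\alpha(i\omega)\,|W_g(i\omega)I|^2>0 .\qedhere
\]
\end{proof}

\section{The secondary anisotropy exponent and its crossover}
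\label{s:cross}

Let $n\ge4$, and let $\pi$ be the orthogonal projection from symmetric
matrices onto $\cE_3$. The secondary anisotropy is the
$\cE_3$-component of the admittances, relative to their mean
$\bar\sigma^{(g)}$:
\[
A_g=-\pi\bigl(L^{(g)}\bigr)\big/\bar\sigma^{(g)} .
\]
Put $q(x)=\pi(xx\tp)$. Call $x\in H$ \emph{axial} if at least $n-1$ of
its entries coincide.

\begin{theorem}\label{th:cross}
Let $x$ and $B$ be the amplitudes in \eqref{exp}.
\begin{enumerate}
\item[(a)] If $x$ is not axial, then $q(x)\ne0$ and
\[
\lambda^{-2g}A_g\to c_nq(x),\qquad c_n=1+\frac{n+2}{2(n^2-n-5)} .
\]
\item[(b)] If $x$ is axial, then $\mu^{-g}A_g\to nB$. If also $B=0$, then
$A_g=0$ for all large $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mathfrak h(1+y,1+y')=1+\frac12(y+y')-\frac14(y-y')^2+\dots$.
By \eqref{mean}, the quadratic term of $T(P+Y)$ is therefore
\begin{equation}\label{quad}
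\frac n{2(n+2)}\,P\bigl(Y\circ Y-P\circ Y^2\bigr)P .
\end{equation}
The projection $\pi$ annihilates diagonal matrices and matrices
$u\one\tp+\one u\tp$, so $\pi(PAP)=\pi(A)$. Take $Y=P\diag(x)P$. Then
$Y_{ij}=-(x_i+x_j)/n$ for $i\ne j$, and
$Y^2=P(\diag(x)^2-xx\tp/n)P$. Hence
\[
\pi(Y\circ Y)=\frac{2q}{n^2},\qquad \pi(Y^2)=-\frac qn,\qquad
\pi(P\circ Y^2)=\frac q{n^2},
\]
and the projection of \eqref{quad} is $q/(2n(n+2))$. If $\Phi_2$ is the
quadratic part of $\Phi(x,0)$, equation \eqref{conj} gives
\[
(\lambda^2-\mu)\,\pi\Phi_2=\frac q{2n(n+2)},\qquad
\lambda^2-\mu=\frac{n^2-n-5}{(n+2)^2}>0 .
\]
Let $A(x,B)$ be the secondary anisotropy of the Laplacian
$\Phi(x,B)^{-1}$, so that $A_g=A(\lambda^gx,\mu^gB)$. The mean admittance
of the Laplacian $P$ is $1/n$, and
$\Phi(x,0)^{-1}=P-Y+Y^2-\Phi_2+O(|x|^3)$. Therefore
\[
A(x,0)=c_nq(x)+O(|x|^3),\qquad
A(x,B)=A(x,0)+nB+O\bigl(|B|(|x|+|B|)\bigr).
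\]

If $x$ is not axial, there are distinct $i,j,k,l$ with $x_i\ne x_j$ and
$x_k\ne x_l$. The alternating $4$-cycle through $i,k,j,l$ belongs to
$\cE_3$, and its pairing with $xx\tp$ is $2(x_i-x_j)(x_k-x_l)\ne0$. So
$q(x)\ne0$, and (a) follows because $\mu<\lambda^2$.

If $x$ is axial, $\Phi(x,0)$ is invariant under the permutations of $n-1$
poles. An element of $\cE_3$ with this invariance is zero, since its row
sums vanish. So $A(\lambda^gx,0)=0$ exactly, and (b) follows.
\end{proof}

Case (a) holds outside a proper analytic subset of $\cU$. In terms of
the linear size $2^g$, its exponent is $2\ln[(n+2)/(n+1)]/\ln2$. The
crossover value $\ln[(n+2)^3/n(n+1)^2]/\ln2$ of \cite{BCN} describes the
same decay before division by $\bar\sigma^{(g)}$, whereas their initial
value $\ln[(n+2)/3]/\ln2$ includes that division. Since $(z,x,B)$ are
local coordinates near $P$, case (b) occurs for positive resistors with
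$x\ne0$ and $B\ne0$. A nonzero component in $\cE_2$ is thus not
sufficient for the crossover.

\section{Lossless networks: resonances and exceptional frequencies}
\label{s:lossless}

\begin{theorem}\label{th:lossless}\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge4$. Fix a nonzero lossless admittance $y_\alpha(s)$
on each link, for example a capacitor or an inductor. For almost every
$\kappa\in(0,\infty)^d$, the exceptional frequencies of the network
$\sigma_\alpha=\kappa_\alpha y_\alpha$ are nowhere dense.
\item[(b)] For $n=3$, the exceptional frequencies of every lossless
network form a closed set of Lebesgue measure zero.
\item[(c)] For every $n\ge3$, the real $Z\in\cS$ whose orbit is defined
and satisfies \eqref{exp} form an open dense subset of the real matrices
in $\cS$.
\end{enumerate}
\end{theorem}

We use the reactance matrices $F(\zeta)=iZ(-i\zeta)$ and $F_g=T^gF$. They
are rational, real on the real axis, and satisfy $\Im F_g(\zeta)>0$ for
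$\Im\zeta>0$. As for any such function, the poles are real and simple,
and near a real point $\omega_0$
\[
F_g(\zeta)=\frac{R_g}{\omega_0-\zeta}+O(1),\qquad
R_g=\lim_{\varepsilon\downarrow0}\varepsilon\Im F_g(\omega_0+i\varepsilon)\ge0 .
\]
A frequency $\omega$ is regular exactly when some $F_g(\omega)$ is finite
and definite.

We first show that a generic resonance is surrounded by regular
frequencies. We then show that decimation cannot turn the non-generic
resonances into a hypersurface. This second step needs information on
the Jacobian of $T$.

\subsection{Products of resonant modes}

\begin{lemma}\label{l:pole}
If the range of some $R_g$ contains a vector with $n$ distinct entries,
then all $\omega\ne\omega_0$ close to $\omega_0$ are regular.
\end{lemma}

\begin{proof}
Let $\Re A,\Re B>0$ and $C=(A^{-1}+B^{-1})^{-1}$. Given $u$, the vectors
$u_1=A^{-1}Cu$ and $u_2=B^{-1}Cu$ add up to $u$, and
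$u^*Cu=u_1^*Au_1+u_2^*Bu_2$. For positive definite matrices, $u^*Cu$ is
the minimum of this expression over all splittings $u=u_1+u_2$
\cite{AD}. Taking real parts gives
$\Re\mathfrak h(A,B)\ge\mathfrak h(\Re A,\Re B)$. By \eqref{mean},
$\Im F_{g+1}\ge T(\Im F_g)$ in the upper half-plane.

The function $yy'/(y+y')$ extends continuously to $[0,\infty)^2$, so
\eqref{spectral} extends $T$ continuously to positive semidefinite
matrices. Hence $R_{g+1}\ge T(R_g)$. All terms of \eqref{spectral} for
$T(R_g)$ are positive semidefinite. It follows that the spaces
$V_g=\Ran R_g+\mathbb R\one$ satisfy
\[
V_{g+1}\supset V_g\circ V_g .
\]
If $\psi\in V_g$, then $V_{g+k}$ contains all entrywise powers of $\psi$
up to order $2^k$. When the entries of $\psi$ are distinct and
$2^k\ge n-1$, these span $\mathbb R^n$, by Vandermonde's determinant.
Then $R_{g+k}>0$, and $F_{g+k}$ is definite on both sides of $\omega_0$.
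\end{proof}

\subsection{The Jacobian of the decimation map}

Let $n\ge4$, $p=n-1$ and $J(Z)=\det T'_Z$.

\begin{lemma}\label{l:jac}
The function $N=\Delta^nJ$ is a nonzero polynomial. It is coprime to
every polynomial that has rational coefficients and no zeros in $\cU$.
\end{lemma}

\begin{proof}
\emph{Step 1: the poles of $J$.} They lie on $\Delta=0$. Since $\Delta$
is homogeneous and $\Delta(P)\ne0$, every irreducible component of this
hypersurface meets each line $Z+tP$. Take $Z$ real and generic. At the
intersection points the spectrum is then simple, exactly one sum
$\varepsilon=z_a+z_b$ vanishes, and $\psi=\psi_{ab}\ne0$. Near such a
point $\varepsilon$ is a local coordinate, and by \eqref{spectral} the
singular part of $T$ is a holomorphic multiple of
$\psi\psi\tp/\varepsilon$. The singular part of $T'$ takes values in the
$p$-dimensional space $\{\psi y\tp+y\psi\tp:y\in H\}$, and its double
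pole takes values in the line spanned by $\psi\psi\tp$. So $J$ has a pole
of order at most $p+1=n$. Hence $N$ is a polynomial, and its coefficients
are rational.

\emph{Step 2: cells with $n-1$ equivalent poles.} Put
\[
\beta=(pn)^{-1/2},\qquad v=\beta(1,\dots,1,-p)\tp,\qquad Q=P-vv\tp .
\]
We compute $J$ at $Z=Q+c\,vv\tp$, in terms of $\tau=(c-1)/(c+1)$. Write
$I=u+\theta v$ with $u\in\Ran Q$. In the splitting
$H=\Ran Q\oplus\mathbb Cv$, the matrix $M$ of \eqref{diff} is
\begin{equation}\label{block}
M=\begin{pmatrix}
Q\diag(u)Q+\beta\theta Q&(1-\tau)\beta u\\
(1+\tau)\beta u\tp&-(p-1)\beta\theta
\end{pmatrix}.
\end{equation}
For $y\in\Ran Q$ let $Y_1=Q\diag(y)Q$ and $Y_2=\beta(yv\tp+vy\tp)$. Note
that $(Y_1)_{ii}=(1-2/p)y_i$. Let $Y_3$ be any symmetric matrix with
$Y_3=QY_3Q$ and zero diagonal. We insert \eqref{block} into \eqref{diff}
and use the identity
\[
\tr\bigl(Y(Q\diag(u)Q)^2\bigr)=\sum_iY_{ii}u_i^2-\frac1p\,u\tp Yu
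\qquad(Y=QYQ).
\]
For $\mathcal A=p(n+2)T'_Z$ the result is
\begin{equation}\label{sectors}
\begin{aligned}
\mathcal AQ&=[p^2+3p-2+(1+\tau)^2]\,Q+(p-1)\,vv\tp,\\
\mathcal A(vv\tp)&=(1-\tau)^2Q+(p+1)^2\,vv\tp,\\
\mathcal AY_1&=[p^2+2p-3+(1+\tau)^2]\,Y_1+(p-2)(p+1)\,Y_2,\\
\mathcal AY_2&=2(1-\tau)\,Y_1+(3p+2-p\tau)\,Y_2,\\
\mathcal AY_3&=[3p-1+(1+\tau)^2]\,Y_3 .
\end{aligned}
\end{equation}
The three sectors have dimensions $2$, $2(p-1)$ and $p(p-3)/2$, and
their direct sum is $\cS$. Up to a positive constant, therefore,
\begin{equation}\label{J}
J=J_0(\tau)\,J_1(\tau)^{p-1}\,[3p-1+(1+\tau)^2]^{p(p-3)/2},
\end{equation}
where
\begin{align*}
J_0&=(p+1)^2[p^2+3p-2+(1+\tau)^2]-(p-1)(1-\tau)^2,\\
J_1&=-p\tau^3+(p+2)\tau^2-p(p^2-6)\tau+3p^2(p+2).
\end{align*}

\emph{Step 3: real zeros.} The inequality
$(1-\tau)^2\le8+2(1+\tau)^2$ gives $J_0>0$ on the real axis. The cubic
$J_1$ is strictly decreasing, because $(p+2)^2<3p^2(p^2-6)$ for $p\ge3$.
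It thus has one real root $\tau_0$ and two non-real roots.

If $\tau_0$ were rational, it would be $k/p$ for an integer $k$. The
values of $p^2J_1(k/p)$ near the sign change are
\[
\begin{array}{c|l}
k&p^2J_1(k/p)\\\hline
3p+2&4p(p-2)(p+1)^2>0\\
3p+3&3(p^4-9p^2-12p-3)\\
3p+4&2(p^4-21p^2-40p-16)\\
3p+5&p^4-57p^2-140p-75\\
3p+6&-72(p+1)(p+2)<0 .
\end{array}
\]
By Descartes' rule, each of the three middle polynomials has one positive
root. These roots lie in $(3,4)$, $(5,6)$ and $(8,9)$, so none is an
integer. Hence $J_1$ is irreducible over $\mathbb Q$.

The degree of \eqref{J} in $\tau$ is exactly $p^2-1=n(p-1)$, while
$\Delta$ is a nonzero constant times $(1+c)^{p-1}$. So $N$ does not
vanish at $c=-1$. The only real zero of $N(Q+c\,vv\tp)$ is therefore
$c_0=(1+\tau_0)/(1-\tau_0)$, and $c_0$ has a non-real Galois conjugate
$c_1$.

\emph{Step 4: no common factor.} Suppose that $N$ has a nonconstant
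factor $G$ with rational coefficients and no zeros in $\cU$. Choose real
matrices $Z_k\to P$ and real unit vectors $v_k\to v$ in $H$ such that
$t\mapsto G(Z_k+tv_kv_k\tp)$ is nonconstant. This is possible because the
matrices $ww\tp$, with $w$ near $v$, span $\cS$. Let $t_k$ be a root. It
is real, since $Z_k+tv_kv_k\tp\in\cU$ for non-real $t$. Pass to a
subsequence along which $t_k$ has a finite or infinite limit.

If $t_k\to t$ is finite, then $G(Q+(1+t)vv\tp)=0$, so $1+t=c_0$. The
polynomial $c\mapsto G(Q+c\,vv\tp)$ has rational coefficients, so it also
vanishes at $c_1$. This is impossible, because $Q+c_1vv\tp\in\cU$.

If $|t_k|\to\infty$, one eigenvalue of $Z_k+t_kv_kv_k\tp$ diverges, with
eigenvector tending to $v$, and the others tend to $1$. For large $k$ we
then have $\Delta\ne0$ at these points, and hence $J=0$. But $M$ in
\eqref{diff} tends to \eqref{block} with $\tau=1$, where \eqref{J} is
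nonzero. This is again a contradiction.
\end{proof}

\subsection{Density of the regular frequencies}

Call a real $Z$ \emph{resonant at step $g$} if $\Delta(T^kZ)\ne0$ for
$k<g$ and $\Delta(T^gZ)=0$. The resonance is \emph{generic} if $T^gZ$ has
simple spectrum, exactly one pair of its eigenvalues has $z_a+z_b=0$, and
$\phi_a\circ\phi_b$ has $n$ distinct entries. Let $\cN_g$ be the
semialgebraic set of real $Z$ with a non-generic resonance at step $g$.

\begin{lemma}\label{l:rare}
For $n\ge4$ and every $g$, the set $\cN_g$ has dimension at most $d-2$.
\end{lemma}

\begin{proof}
Real symmetric matrices with a repeated eigenvalue have codimension two.
Elsewhere the eigenvalues and the eigenframe are local coordinates. Two
vanishing sums are two independent conditions on the eigenvalues. The
equation $(\phi_a\circ\phi_b)_i=(\phi_a\circ\phi_b)_j$ is an analytic
condition on the frame, unaffected by the signs of the vectors. It is
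nontrivial, since it fails for $\phi_a\propto e_i-e_j$ and
$\phi_b\propto e_i+e_j-2e_k$. This proves the case $g=0$.

Now $\cN_{g+1}=\{\Delta\ne0\}\cap T^{-1}(\cN_g)$. Where $J\ne0$, the map
$T$ is a local diffeomorphism and the bound carries over. It remains to
treat the part of $\cN_{g+1}$ where $N=0$. Let $G$ be the numerator of
the rational function $\Delta(T^{g+1}Z)$ in lowest terms. It has rational
coefficients and vanishes on $\cN_{g+1}$. It has no zeros in $\cU$,
because $\Delta(T^{g+1}Z)$ is holomorphic and nonzero there. By
Lemma~\ref{l:jac}, $G$ and $N$ are coprime, so their common zeros have
codimension at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lossless}(a)]
Discard the finitely many $\omega$ at which some $y_\alpha(i\omega)$ is
zero or infinite. For any other $\omega$, the map
$\kappa\mapsto F(\omega)$ is a local diffeomorphism where it is finite.
By Lemma~\ref{l:rare}, the pairs $(\kappa,\omega)$ with
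$F(\omega)\in\cN_g$ form a semialgebraic set of dimension at most $d-1$.
Its projection to the space of $\kappa$ has measure zero. Take $\kappa$
outside these projections for all $g$.

Let $\Omega$ be an open interval that avoids the discarded frequencies
and the poles of $F$. We must find a regular frequency in $\Omega$.

Suppose first that $F(\omega_0)$ is resonant at some step $g$, with
$\omega_0\in\Omega$. The resonance is generic. By \eqref{spectral},
$F_{g+1}$ has a pole at $\omega_0$ whose residue is a nonzero multiple of
$\psi_{ab}\psi_{ab}\tp$. Lemma~\ref{l:pole} then applies.

Otherwise no $F_g$ has a pole in $\Omega$. In the Herglotz representation
\[
F_g(\zeta)=\Re F_g(i)+\int_{\mathbb R\cup\{\infty\}}
\frac{1+t\zeta}{t-\zeta}\,dm_g(t),
\]
the positive matrix measure $m_g$ has total mass $\Im F_g(i)$ and gives
no mass to $\Omega$. The sequence $F_g(i)$ converges by
Theorem~\ref{th:global}. So the $F_g$ are locally uniformly bounded on
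the domain $(\mathbb C\setminus\mathbb R)\cup\Omega$. In the upper
half-plane they converge to nonzero multiples of $P$. By Vitali's theorem
they converge on the whole domain to $f(\zeta)P$, with $f$ holomorphic
and not identically zero. Every $\omega\in\Omega$ with $f(\omega)\ne0$ is
regular.
\end{proof}

\subsection{The gasket: almost every frequency}

For $n=3$ write a real $Z$ as a star, $Z=P\diag(r_1,r_2,r_3)P$, and let
$S=r_1+r_2+r_3$. The star--triangle transformation gives the classical
recursion, which in our normalization is
$r_i'=(9r_i+3r_jr_k/S)/10$. Put
\[
w=\frac{r_1+e^{2\pi i/3}r_2+e^{4\pi i/3}r_3}{S},\qquad
t=|w|^2=1-\frac{4\det Z}{(\tr Z)^2},\qquad \eta=\Re w^3 .
\]
Then $S'=S(10-t)/10$, and
\begin{equation}\label{w}
w'=\frac{8w+\bar w^2}{10-t},\qquad
\frac{\det T(Z)}{\det Z}=1+\frac{4(t-\eta)}{25(1-t)} .
\end{equation}

We claim that, for $t\in[2,3]$, this ratio of determinants cannot equal
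$1$ at both $w$ and $w'$. If it equals $1$ at $w$, then $\eta=t$, and
\eqref{w} gives
\[
t'=\frac{80t+t^2}{(10-t)^2}\ne1,\qquad
\eta'=\frac{512t+218t^2-t^3}{(10-t)^3},\qquad
\eta'-t'=\frac{288\,t(t-1)}{(10-t)^3}\ne0 ,
\]
which proves the claim.

We now show that an exceptional set of positive measure would force the
determinant to be conserved. The use of harmonic measure at a density
point is borrowed from the theory of absolutely continuous spectra; see
\cite{Remling}.

\begin{proof}[Proof of Theorem~\ref{th:lossless}(b)]
Up to a countable set, the exceptional set is
\[
E=\{\omega:\ \det F_g(\omega)<0\text{ for all }g\}.
\]
Suppose it has a density point $\omega_*$. Let $\nu_k$ be the harmonic
(Cauchy) measure on $\mathbb R$ seen from $\zeta_k=\omega_*+i/k$. Then
$\delta_k=1-\nu_k(E)\to0$.

The eigenvalues of $F_g(\zeta)$ lie in the upper half-plane when $\zeta$
does. So $\ell_g=\log\det F_g$ has a holomorphic branch there with
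$0<\Im\ell_g<2\pi$, and the boundary value of $\Im\ell_g$ on $E$ is
$\pi$. Poisson's formula and Parseval's identity give, for every $g$,
\begin{gather*}
|\Im\ell_g(\zeta_k)-\pi|\le\pi\delta_k,\\
\int|\ell_g-\ell_g(\zeta_k)|^2\,d\nu_k
=2\int\bigl(\Im\ell_g-\Im\ell_g(\zeta_k)\bigr)^2d\nu_k\le2\pi^2\delta_k .
\end{gather*}
By Theorem~\ref{th:global}, $F_g(\zeta_k)\to f_kP$ as $g\to\infty$, with
$f_k\ne0$ and $\Im f_k\ge0$. Choose $g_k$ so that
$\|F_g(\zeta_k)-f_kP\|\le|f_k|/k$ for $g\ge g_k$. The first estimate
gives $f_k/|f_k|\to i$. The second then gives
\begin{equation}\label{dets}
|f_k|^{-2}\det F_{g_k+j}\to-1\quad\text{in $\nu_k$-probability},
\qquad j=0,1,2 .
\end{equation}

The function $b_k=\tr F_{g_k}/(2|f_k|)$ is real on the real axis and
preserves the upper half-plane. Poisson's formula for $e^{iub_k}$, $u>0$,
shows that its law under $\nu_k$ is the Cauchy law with parameter
$b_k(\zeta_k)$. This parameter tends to $i$. So the probability that
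$\frac12\le b_k^2\le1$ has a positive limit. We can therefore choose
frequencies $\omega_k$ at which $\frac12\le b_k^2\le1$ and along which
all three quantities in \eqref{dets} tend to $-1$.

Along a subsequence, the parameters $w$ of $F_{g_k}(\omega_k)$ converge
to a point with $t\in[2,3]$. At this point the ratio in \eqref{w} equals
$1$ at both $w$ and $w'$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lossless}(c)]
The set in question consists of the real $Z$ whose orbit is defined and
reaches a definite matrix, so it is open. If $Z$ is invertible and
$Z^{-1}$ has no zero off-diagonal entry, then $Z=F(1)$ for a cell with
one capacitor or inductor on each link. Such $Z$ are dense. By (a) or
(b), after an arbitrarily small change of the element values there is an
interval, arbitrarily close to $\omega=1$, on which some $F_g$ is
definite. For all but finitely many $\omega$ in this interval the first
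$g$ iterates of $F(\omega)$ are defined, and $F(\omega)$ belongs to the
set.
\end{proof}

Exceptional cells do exist. By homogeneity $T(Z)=T'_Z(Z)$. The first two
lines of \eqref{sectors}, which also hold for $n=3$, show with $\tau=-p$
that the indefinite matrix $Z=nQ-(n-2)vv\tp$ satisfies $Z^{(g)}=Z$ for
all $g$.

\section{Conclusions}
\label{s:concl}

Decimation on the $n$-simplex lattice is an average of the identity and a
compressed harmonic mean. With this formula, the linear analysis of
\cite{BCN} extends to an exact expansion that holds for every lossy
passive network outside finitely many frequencies, and for an open dense
set of lossless cells. The crossover of the secondary exponent occurs
exactly when the amplitude $x$ is not axial.

At a regular frequency of a lossless network, the limiting amplitude $z$
is holomorphic in $s$ and purely imaginary. The absorption of power found
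in Feynman-type ladders is therefore absent at almost every frequency on
the gasket. For $n\ge4$ and almost all element values, it cannot occur
throughout any frequency interval. We have not proved that the
exceptional frequencies have measure zero when $n\ge4$, and that question
remains open.

\end{document}
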